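\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Length}{Length}
\newcommand\reals{{\mathbf R}}
\newcommand\from{\colon}
\newcommand\wt{\widetilde}
\newcommand\tg{\tilde g}
\newcommand\norm[1]{\left\| #1 \right\|}

\title{Expansion factors of parageometric outer automorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher proved that a parageometric outer automorphism of a free group has a strictly larger expansion factor than its inverse. We give a short proof which uses only a train track map for a power of the automorphism itself. If that map stretches lengths by $\lambda$, then in the universal cover the fibers of its $n$th iterate have diameter $O(\nu^n)$ for some $\nu<\lambda$. This bounds the growth of the inverse directly.
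\end{abstract}

\section{Introduction}

A pseudo-Anosov homeomorphism and its inverse lengthen curves at the same exponential rate. For outer automorphisms of a free group $F_r$, $r\ge2$, the two rates can differ. This paper concerns a class for which they always do.

\paragraph{Expansion factors.} Write $\norm{c}$ for the cyclically reduced word length of a conjugacy class $c$ of $F_r$. The \emph{expansion factor} of $\phi\in\Out(F_r)$ is
$$\lambda(\phi)=\sup_c\,\limsup_{n\to\infty}\norm{\phi^n(c)}^{1/n}.$$
Since $\phi$ changes $\norm{c}$ by a bounded factor, $\lambda(\phi^k)=\lambda(\phi)^k$ for $k\ge1$.

\paragraph{Parageometric outer automorphisms.} Suppose that $\phi$ is \emph{fully irreducible}: no positive power preserves the conjugacy class of a proper nontrivial free factor. Then $\phi$ has an attracting tree $T_+$ in the boundary of outer space, shared by all its positive powers \cite{BFH97,LL}. One calls $\phi$ \emph{geometric} if a homeomorphism of a compact surface induces it. One calls $T_+$ \emph{geometric} if it is dual to a measured foliation on a finite 2-complex. When $T_+$ is geometric and $\phi$ is not, $\phi$ is \emph{parageometric}.

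\begin{theorem}[Handel--Mosher \cite{HM}]
\label{Main}
Every parageometric $\phi\in\Out(F_r)$ satisfies $\lambda(\phi^{-1})<\lambda(\phi)$.
\end{theorem}

\begin{corollary}[Guirardel \cite{Gu}, Handel--Mosher \cite{HM}]
\label{TwoTrees}
If $\phi$ is fully irreducible and the attracting trees of $\phi$ and $\phi^{-1}$ are both geometric, then $\phi$ is geometric.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{Main} would apply to both $\phi$ and $\phi^{-1}$.
\end{proof}

\paragraph{Earlier proofs.} We know of two. Handel and Mosher attach a foliated wedge to a train track along a Nielsen path. They prove that the leaves are quasi-isometrically embedded trees, and they use the weak attraction theorem of \cite{BFH00} to find the expanding lamination of $\phi^{-1}$ among the lines in those trees. They then compare the contraction of these lines with the expansion of a train track map for~$\phi^{-1}$. Behrstock, Bestvina and Clay \cite{BBC} instead compute the asymptotic volume of Guirardel's core. They obtain the inequality when the attracting tree of $\phi$ is geometric and that of $\phi^{-1}$ is not, so their route to Theorem~\ref{Main} also needs Corollary~\ref{TwoTrees} as an input. For related examples see \cite{Ga}, and for an interpretation of the two expansion factors through Hausdorff dimension see \cite{Co}.

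\paragraph{Sketch of the proof of Theorem~\ref{Main}.} Section~\ref{SectionNielsen} produces a train track map $g\from G\to G$ for a power of $\phi$, with a Nielsen path $\rho$ that is twice as long as $G$ and crosses some edge $E$ at most once. Call two points of the universal cover $\wt G$ a \emph{rung} if they are placed symmetrically on a lift of $\rho$. In Section~\ref{SectionFibers} we join any two points in a fiber of $\tg^n$ by a chain of rungs. The chain is built by pulling back $n$ times and erasing loops each time. A chain without loops cannot pass through a lift of $E$, because a point there belongs to at most one rung. So the orbit of each point of the chain avoids $E$ until it merges with the orbit of one of the two ends. Such points are exponentially rare, and hence the chain is short. Section~\ref{SectionProof} reads off the bound on $\lambda(\phi^{-1})$.

Several of these ingredients come from \cite{HM}. Rungs are the endpoint pairs of the vertical segments of their wedge, and the idea of getting strictness by deleting $E$ from the transition matrix is theirs. The fibers of $\tg^n$ are also central in \cite{BBC}, where the volume of their convex hulls is estimated. The new step is the diameter estimate by loop erasure, Proposition~\ref{Diameter}. It replaces the study of leaves in Section~4 of \cite{HM} and the comparison with $\phi^{-1}$ in their Section~5. We need no laminations, no weak attraction theorem, no core, and no train track or limit tree for $\phi^{-1}$. The results of Section~\ref{SectionNielsen} are known, but we prove them as well, so that nothing is quoted from either earlier proof or from the theory of stable train tracks.

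\section{Preliminaries}
\label{SectionPrelim}

\paragraph{Geometric trees.} The definition is that of \cite{LP}, in the form used in \cite{HM}. A measured foliation on a finite connected simplicial 2-complex $K$ is given on each simplex by $|du|$ for an affine function $u$, compatibly along faces. A surjection $\pi_1K\to F_r$ determines a cover $\wt K$ with deck group $F_r$. Taking the infimum of the transverse measures of paths gives a pseudometric on $\wt K$, and each edge is required to realize the distance between its endpoints. A tree is geometric if it is equivariantly isometric to the metric quotient of such a~$\wt K$.

\paragraph{Train tracks.} Let $\phi$ be fully irreducible. Let $G$ be a finite connected metric graph with $\pi_1G$ identified with $F_r$; vertices of valence two are allowed. A \emph{train track representative} of $\phi$ is a homotopy equivalence $g\from G\to G$ that induces $\phi$, maps the vertex set $V$ into itself, and has the following properties for some $\lambda>1$ and every edge $e$:
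\begin{itemize}
\item each $g^n|e$ is an immersion that multiplies path length by $\lambda^n$;
\item $g^n(e)=G$ for some $n$.
\end{itemize}
The transition matrix $M$, where $M(e,e')$ counts the crossings of $e'$ by $g(e)$, is then irreducible with spectral radius $\lambda$. A high power of $g$ immerses an open edge onto $G$, so $G$ has no vertex of valence one. We may subdivide $G$ at any finite forward invariant set. A path $\gamma$ is \emph{legal} if $g^n\circ\gamma$ is immersed for all $n\ge0$.

We write $\tg\from\wt G\to\wt G$ for a lift to the universal cover, and $\Phi$ for the automorphism with $\tg(wx)=\Phi(w)\tg(x)$. The map $\tg$ is surjective.

\paragraph{Nielsen paths.} A nontrivial immersed path $\rho$ is a \emph{Nielsen path} if $g\circ\rho$ is homotopic to $\rho$ rel endpoints. It is a \emph{periodic Nielsen path} if this holds for a positive power of $g$. Every periodic Nielsen path is a concatenation of \emph{indivisible} ones, those that admit no further such decomposition. Let $P(g)\subset G$ be the set of endpoints of periodic Nielsen paths.

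\medskip
Apart from Perron--Frobenius theory, we quote only the following standard results.

\begin{fact}
\label{Standard}
Let $\phi\in\Out(F_r)$ be fully irreducible.
\begin{enumerate}
\item\label{Exists} {\rm\cite[Theorem 1.7, Remark 1.8]{BH}} Train track representatives $g\from G\to G$ of $\phi$ exist, and each has $\lambda=\lambda(\phi)$.
\item\label{Limit} {\rm(\cite{GJLL,BFH97}; see also \cite[Section 2.2]{CH})} After scaling $T_+$, there is an equivariant surjection $q\from\wt G\to T_+$ with
$d(qx,qy)=\lim_n\lambda^{-n}d(\tg^nx,\tg^ny)$.
\item\label{Finite} {\rm\cite[Lemmas 4.2.5, 4.2.6]{BFH00}} The set $P(g)$ is finite. If it is empty, then for any $x,y\in\wt G$ and all large $n$ the segment $[\tg^nx,\tg^ny]$ is legal or is a point.
\item\label{Shape} {\rm\cite[Lemma 3.4]{BH}} An indivisible Nielsen path has the form $\rho=\alpha*\bar\beta$, where $\alpha,\beta$ are legal paths ending at a vertex, and $g(\alpha)=\alpha*\tau$, $g(\beta)=\beta*\tau$ for some path $\tau$.
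\item\label{Surface} {\rm\cite[Theorem 4.1]{BH}} If $\phi$ has a nontrivial periodic conjugacy class, then $\phi$ is geometric.\footnote{The cited theorem assumes a class fixed up to inversion, and gives a pseudo-Anosov homeomorphism of a surface with one boundary component. Applied to a power of $\phi$, it shows that the periodic classes are the powers of the boundary class. So $\phi$ fixes that class up to inversion, and the theorem applies to $\phi$ itself.}
\end{enumerate}
\end{fact}

In (\ref{Shape}) the paths $\alpha,\beta$ have the same length $a=\Length(\tau)/(\lambda-1)$. Parameterized by arc length, they satisfy
\begin{equation}
\label{Legs}
\begin{aligned}
g\alpha(t)&=\alpha(\lambda t),\quad g\beta(t)=\beta(\lambda t) &&\text{for } 0\le t\le a/\lambda,\\
g\alpha(t)&=g\beta(t) &&\text{for } a/\lambda\le t\le a.
\end{aligned}
\end{equation}

\section{Geometric trees and Nielsen paths}
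\label{SectionNielsen}

This section turns the hypothesis of Theorem~\ref{Main} into a statement about one train track map. The statement goes back to \cite{BH} and \cite{BF}, and is contained in Propositions~5 and~6 of \cite{HM}. A reader who knows it can go on to Section~\ref{SectionFibers}.

\begin{proposition}
\label{Model}
If $\phi$ is parageometric, then some positive power of $\phi$ has a train track representative $g\from G\to G$ with an indivisible Nielsen path $\rho=\alpha*\bar\beta$ such that:
\begin{enumerate}
\item\label{ItemLength} $\alpha$ and $\beta$ have length $L=\Length(G)$.
\item\label{ItemFibers} The fibers of $g$ are the classes of the equivalence relation generated by $\alpha(t)\sim\beta(t)$, $L/\lambda\le t\le L$.
\item\label{ItemEdge} There is a closed edge $E$, each point of which is visited at most once by $\rho$.
\end{enumerate}
\end{proposition}

\subsection{Finding a Nielsen path}

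The next lemma is due to Bestvina and Feighn \cite{BF}. Its proof is a direct form of the strong limit argument of \cite{LP}.

\begin{lemma}
\label{HasNielsen}
If $\phi$ is fully irreducible and $T_+$ is geometric, then every train track representative $g$ of $\phi$ has a periodic Nielsen path.
\end{lemma}

\begin{proof}
Suppose $g$ has none. Let $\pi\from\wt K\to T_+$ be the quotient map of a foliated complex. Choose an equivariant map $\theta$ from the vertices of $\wt K$ to $\wt G$ with $q\theta=\pi$. There are finitely many orbits of edges in $\wt K$. So by Fact~\ref{Standard}(\ref{Limit}) and (\ref{Finite}), for some $n$ the map $f=\tg^n\theta$ satisfies
$$d(fv,fv')=\lambda^n\,d(\pi v,\pi v')\qquad\text{for all adjacent vertices } v,v'.$$
On a simplex $\Delta$ foliated by $|du|$ the right side is $\lambda^n|u(v)-u(v')|$. Since $\wt G$ is a tree, $f$ extends uniquely over $\Delta$ as $u$ followed by a map $u(\Delta)\to\wt G$ that multiplies distances by $\lambda^n$. These extensions agree along faces. The resulting map $f\from\wt K\to\wt G$ is $\lambda^n$-Lipschitz for the pseudometric, and $f(wz)=\Phi^n(w)f(z)$.

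It follows that each $w\ne1$ moves every point of $T_+$ by at least $\lambda^{-n}$ times the length of the shortest circle in $G$. But if $\tg^mx=y$, then by Fact~\ref{Standard}(\ref{Limit}) the element $\Phi^{-m}(w)$ moves $qx$ by $\lambda^{-m}d(qy,wqy)$. Fixing $w,y$ and letting $m\to\infty$ gives a contradiction.
\end{proof}

\subsection{Folding the Nielsen path: proof of Proposition~\ref{Model}}

We fold a Nielsen path in the manner of \cite[Section 3]{BH} and \cite[Section 5.2]{BFH00}, and keep track of the length of the graph.

Among all train track representatives of all positive powers of $\phi$, choose $g\from G\to G$ with $|P(g)|$ least. Passing to a power does not change $P(g)$, so by Lemma~\ref{HasNielsen} we may assume that $g$ has an indivisible Nielsen path $\rho=\alpha*\bar\beta$, of length $2a$. Subdivide so that its endpoints are vertices. They are distinct, by Fact~\ref{Standard}(\ref{Surface}). Put $L=\Length(G)$.

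For $0\le s\le a$, let $p_s\from G\to G_s$ be the quotient by $\alpha(t)\sim\beta(t)$, $s\le t\le a$. By \eqref{Legs} there is a map $g_s\from G_s\to G_s$ with $g_sp_s=p_sg$. If $p_s$ is a homotopy equivalence made of finitely many folds, and keeps legal paths immersed, then this equation shows that $g_s$ is again a train track representative.

\paragraph{Step 1: the length of $G_s$.} Let $s=a\lambda^{-n}$ with $n\ge1$. Subdivide $G$ at $g^{-n}(V)$ and write $\bar\alpha=e_1e_2\cdots$ and $\bar\beta=e'_1e'_2\cdots$. By \eqref{Legs} there is an $m$ such that $e_1\cdots e_m$ has length $a-s$ and $g^n(e_i)=g^n(e'_i)$ for $i\le m$. The map $p_s$ folds $e_i$ with $e'_i$ for $i=1,\dots,m$ in turn. Since $g^n$ factors through each stage, legal paths stay immersed.

We check that $e_i\ne e'_i$ after $i-1$ folds, for all $i\le m+1$. For $i=1$ this holds because $\rho$ is immersed. Suppose it holds for some $i\le m$. Then $e_i,e'_i$ end at different vertices, since otherwise $g^n$ would kill an essential loop. So the $i$th fold is a homotopy equivalence, and just before it $e_{i+1},e'_{i+1}$ begin at different vertices. The fold could therefore identify them only if $e_{i+1}=\bar e_i$ and $e'_{i+1}=\bar e'_i$, which legality of $\alpha$ forbids.

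Thus $g_s$ is a train track representative. The part of $\rho$ not yet folded is an immersed edge path $\sigma$ in $G_s$ of length $2s$, and
\begin{equation}
\label{Volume}
\Length(G_s)=L-a+s.
\end{equation}
Letting $n\to\infty$ shows that $a\le L$.

\paragraph{Step 2: proof of (\ref{ItemLength}).} Suppose $a<L$, and take $n$ so large that $2s\lambda^r<L-a$. Let $Y_j$ be the image of $g_s^j\circ\sigma$. Then $Y_0\subset\dots\subset Y_r$ are connected subgraphs of $G_s$. They are proper by \eqref{Volume}, so they have rank less than $r$. If $Y_0$ had positive rank, then for some $j$ we would have $\pi_1Y_j=\pi_1Y_{j+1}$. This proper nontrivial free factor would be mapped by $g_s$ into itself, and so onto itself, its image being a free factor of equal rank. That contradicts full irreducibility. Hence $Y_0$ is a tree and $\sigma$ is an embedded arc.

The map $G_s\to G_0$ folds this arc in half, so it is a homotopy equivalence. It fails to be locally injective only at the turn in the middle of $\sigma$. No legal path takes that turn, because $g_s$ folds it too. So $g_0$ is a train track representative.

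We claim that $P(g_0)\subset p_0(P(g))$. A periodic Nielsen path of $g_0$ lifts to an arc whose two endpoints are fixed by a lift of a power of $g_0$. Their preimages in $\wt G$ are disjoint nonempty finite sets, each mapped into itself by the corresponding lift of a power of~$g$. Choose a periodic point in each set. The arc between them projects to a periodic Nielsen path of $g$, which proves the claim. Since $p_0$ identifies the two endpoints of $\rho$, we get $|P(g_0)|<|P(g)|$, contrary to the choice of $g$. Therefore $a=L$.

\paragraph{Step 3: proof of (\ref{ItemFibers}).} Take $n=1$, so that $s=L/\lambda$, and write $g=hp_s$. The homotopy equivalence $h\from G_s\to G$ is surjective and sends each edge onto a single edge, multiplying length by $\lambda$. By \eqref{Volume}, $\Length(G_s)=L/\lambda$, so $h$ is bijective on edges. The two graphs have the same Euler characteristic, so $h$ is bijective on vertices too. Hence $g$ and $p_s$ have the same fibers.

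\paragraph{Step 4: proof of (\ref{ItemEdge}).} If $\rho$ crossed every edge at least twice then, having length $2L$, it would cross every edge exactly twice. Its boundary would vanish mod~2, whereas its endpoints are distinct. So some edge $e$ is crossed at most once. Subdivide at $g^{-n}(V)$ for large $n$, and let $E$ be a new edge contained in the interior of $e$. \qed

\section{The fibers of the train track map}
\label{SectionFibers}

Fix $g$, $\rho$ and $E$ as in Proposition~\ref{Model}, and let $\wt E\subset\wt G$ be the union of all lifts of $E$.

\subsection{Rungs and chains}

A \emph{rung} at level $t\in[0,L)$ is a pair $\{\tilde\alpha(t),\tilde\beta(t)\}$, where $\tilde\alpha,\tilde\beta$ are the two halves of a lift of $\rho$. Its points are at distance at most $2L$ in $\wt G$. A \emph{chain} is a finite sequence of points of $\wt G$ in which consecutive points form a rung. It is \emph{simple} if no point is repeated.

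\begin{fact}
\label{Rungs}
Rungs have the following properties.
\begin{enumerate}
\item\label{RungLift} Every rung is the image under $\tg$ of a rung.
\item\label{RungFiber} Any two points in a fiber of $\tg$ are joined by a chain within that fiber.
\item\label{RungFree} A simple chain can meet $\wt E$ only at its ends.
\end{enumerate}
\end{fact}

\begin{proof}
(\ref{RungLift}) Since $\Phi$ is an automorphism, applying $\tg$ and tightening permutes the lifts of~$\rho$. By \eqref{Legs}, the rung at level $t/\lambda$ on a lift maps to the rung at level $t$ on its image.

(\ref{RungFiber}) Let $\tg x=\tg y$. The projections of $x,y$ to $G$ are connected by a sequence of the identifications in Proposition~\ref{Model}(\ref{ItemFibers}). This sequence lifts to a chain from $x$ to a translate $wy$, and by \eqref{Legs} the map $\tg$ is constant on that chain. Then $\Phi(w)$ fixes $\tg y$, so $w=1$.

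(\ref{RungFree}) A point of a simple chain other than an end belongs to two different rungs. By Proposition~\ref{Model}(\ref{ItemEdge}), a point of $\wt E$ belongs to at most one.
\end{proof}

\subsection{Orbits that avoid $E$}

For $y\in\wt G$ and $j\ge0$, put
$$Z_j(y)=\{z\in\tg^{-j}(y) \mid \tg^i(z)\notin\wt E \text{ for } 0\le i<j\}.$$
The following standard count plays the role of Fact~19 of \cite{HM}.

\begin{fact}
\label{Count}
There are constants $C$ and $\nu\in(1,\lambda)$ with $|Z_j(y)|\le C\nu^j$ for all $y$ and~$j$.
\end{fact}

\begin{proof}
Let $M_1$ be the matrix $M$ with the row of $E$ replaced by zeros. Lowering an entry of an irreducible nonnegative matrix strictly lowers its spectral radius \cite[Theorem~4.4.7]{LM}. So the sum $N_j$ of the entries of $M_1^j$ is $O(\nu^j)$ for some $\nu\in(1,\lambda)$.

Subdivide $G$ at $g^{-j}(V)$. Exactly $N_j$ of the new edges $I$ satisfy $g^i(I)\not\subset E$ for all $0\le i<j$, and each point of $Z_j(y)$ lies in a lift of such an $I$. The map $\tg^j$ carries distinct lifts of $I$ homeomorphically onto distinct lifts of the edge $g^j(I)$, at most two of which contain $y$. Hence $|Z_j(y)|\le2N_j$.
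\end{proof}

\subsection{The diameter of a fiber}

\begin{proposition}
\label{Diameter}
There is a constant $D$ such that, for all $n\ge0$, every fiber of $\tg^n$ has diameter at most $D\nu^n$.
\end{proposition}

\begin{proof}
Let $\tg^nx=\tg^nx'$, and write $x_j=\tg^jx$ and $x'_j=\tg^jx'$. For $j=n,n-1,\dots,0$ we construct a simple chain $Q_j$ from $x_j$ to $x'_j$, in such a way that
$$\tg(Q_j)\subset Q_{j+1}\qquad\text{for } j<n.$$
Let $Q_n$ be the single point $x_n=x'_n$. Given $Q_{j+1}=(y_0,\dots,y_m)$, use Fact~\ref{Rungs}(\ref{RungLift}) to choose rungs $\{u'_{i-1},u_i\}$ with $\tg u'_{i-1}=y_{i-1}$ and $\tg u_i=y_i$, for $1\le i\le m$. Put $u_0=x_j$ and $u'_m=x'_j$. By Fact~\ref{Rungs}(\ref{RungFiber}) we can join each $u_i$ to $u'_i$ by a chain in $\tg^{-1}(y_i)$. Together these form a chain from $x_j$ to $x'_j$ that maps into $Q_{j+1}$. Erase loops from it to obtain $Q_j$.

Now take $z\in Q_0$, and let $j\le n$ be least such that $\tg^jz\in\{x_j,x'_j\}$. For $i<j$ the point $\tg^iz$ lies on $Q_i$ and is not one of its ends, so $\tg^iz\notin\wt E$ by Fact~\ref{Rungs}(\ref{RungFree}). This shows that
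$$Q_0\subset\bigcup_{j=0}^n\bigl(Z_j(x_j)\cup Z_j(x'_j)\bigr).$$
By Fact~\ref{Count},
\[
d(x,x')\le 2L\,|Q_0|\le4LC\sum_{j=0}^n\nu^j\le\frac{4LC\nu}{\nu-1}\,\nu^n. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Main}}
\label{SectionProof}

Let $\phi$ be parageometric, and let $g$ be the representative of $\phi^k$, $k\ge1$, given by Proposition~\ref{Model}. Fix $w\in F_r$ and a vertex $v\in\wt G$, and let $m$ be the number of edges in $[v,wv]$.

For $n\ge0$ choose $x\in\tg^{-n}(v)$. Then $\Phi^{-n}(w)\,x\in\tg^{-n}(wv)$. Each edge of $\wt G$ is the image under $\tg^n$ of a subarc of an edge, so the fibers over its two endpoints come within distance $L$ of each other. Applying Proposition~\ref{Diameter} to the fibers over the $m+1$ vertices of $[v,wv]$ gives
$$d\bigl(x,\Phi^{-n}(w)\,x\bigr)\le(m+1)D\nu^n+mL.$$
So the conjugacy class of $\Phi^{-n}(w)$ is represented by a loop in $G$ of length $O(\nu^n)$, and its cyclically reduced word length is also $O(\nu^n)$. Since $w$ was arbitrary, $\lambda(\phi^{-k})\le\nu$. With Fact~\ref{Standard}(\ref{Exists}) we conclude that
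$$\lambda(\phi^{-1})^k=\lambda(\phi^{-k})\le\nu<\lambda=\lambda(\phi)^k,$$
and so $\lambda(\phi^{-1})<\lambda(\phi)$. \qed

\end{document}
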